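\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\eps}{\varepsilon}
\newcommand{\MinPairs}{\texttt{MinPairs}}
\newcommand{\NewMinPairs}{\texttt{NewMinPairs}}
\newcommand{\Update}{\texttt{Update}}

\title{Computing Minimal Sets of Critical Pairs:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Optimized Buchberger Algorithm of Caboara, Kreuzer and Robbiano is
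stated to compute a Gr\"obner basis of a graded module while treating only
a minimal set of critical pairs. We show that the second assertion is false
as printed: it fails for five monomials in three indeterminates. We replace
the eight-step procedure responsible for this by one with three steps, and
prove both assertions for the corrected algorithm, in the original
generality, by a short argument about paths in a graph. The same argument
proves the first assertion for the printed algorithm.
\end{abstract}

\section{Introduction}

Buchberger's algorithm needs to treat only enough critical pairs to generate
the syzygies of the leading terms. The criteria of \citet{B1979} and of
\citet{GM1988} select such a set of pairs cheaply, but it need not be
minimal. For homogeneous input, \citet{CKR} proposed an Optimized Buchberger
Algorithm designed to remove the remaining excess. It applies two of the
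Gebauer--M\"oller rules, records certain ``pairs of pairs'' among the
survivors, and passes these to a procedure \MinPairs\ which discards further
pairs. The main theorem of their paper, in its Section~5, asserts that
\begin{itemize}
\item[(A)] the algorithm returns a homogeneous Gr\"obner basis, and
\item[(B)] the pairs it treats correspond to a minimal system of generators
of the syzygy module of the leading terms.
\end{itemize}

The aim of this paper is a simple proof of that theorem. One qualification
is unavoidable: \emph{assertion {\rm(B)} is false for the algorithm as
printed.} Example~\ref{ex1} gives an input on which every run treats a
superfluous pair. For the printed algorithm we therefore prove (A), and (B)
without the word ``minimal''. After replacing \MinPairs\ by a shorter
procedure, and changing nothing else, we prove (A) and (B) in full, for
submodules of graded free modules over any positively multigraded polynomial
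ring. We also determine exactly which pairs are treated. All references to
\citet{CKR} are to the arXiv version.

The plan is as follows. To every term we attach a graph, and in
Section~\ref{sec:gens} we read off a minimal set of pairs from the components
of these graphs. The Gebauer--M\"oller rules test whether a vertex is
\emph{adjacent} to a smaller one, whereas minimality depends on whether it is
\emph{connected} to a smaller one. In Section~\ref{sec:min} we show that the
pairs of pairs bridge this gap, since they allow us to bypass the largest
vertex of a path. Section~\ref{sec:alg} contains the theorem and
Section~\ref{sec:ex} the counterexamples.

\medskip
\centerline{\it What is simpler here, and what was known?}
\smallskip

The argument of \citet{CKR} passes through truncated Gr\"obner bases, three
auxiliary versions of Buchberger's algorithm, an induced term ordering on the
syzygies, and a four-case lemma on exponents. None of these is needed below,
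and we use no result of that paper.

The graphs themselves are not new. Their components count the minimal first
syzygies of a monomial ideal \citep{BH1997,GPW1999}. Up to notation,
Proposition~\ref{essential} is in \citet{E2003}, who credits the generation
argument to V.~Reiner; we include a direct proof. A graph criterion for
minimal sets of pairs was found by D.~Bayer in the 1980s and is described by
\citet[Appendix~D.2]{RS2012}. It leads to a different algorithm, which builds
a graph for each pair about to be reduced. In the algorithm studied here no
graph is built, and the point to be proved is that the recorded pairs of
pairs suffice. This is Proposition~\ref{main}. Its proof borrows the peak
removal familiar from Newman's lemma and from \citet{WB1983}. The corrected
procedure is the head reduction of \citet{CKR} carried to its end, and it
resembles Rem's union--find algorithm \citep{D1976}. We know of no earlier
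report of the error.

For standard terminology we follow \citet{KR2000}.

\section{Some Background Material}

Let $K$ be a field, and let $P=K[x_1,\dots,x_n]$ be positively graded by an
integer matrix~$W$. Degrees are compared lexicographically, and all we use
about positivity is that every term $t\ne1$ has degree greater than zero. Let
$F=\bigoplus_{i=1}^rP(-\delta_i)$ have canonical basis $e_1,\dots,e_r$, and
let $\sigma$ be a module term ordering on the terms of~$F$.

Given non-zero homogeneous vectors $g_1,\dots,g_s\in F$, write
$\LM_\sigma(g_i)=c_iT_i$ with $c_i\in K$ and $T_i=t_ie_{\gamma_i}$ a term. If
$\gamma_i=\gamma_j$, put $T_{ij}=T_{ji}=\lcm(t_i,t_j)\,e_{\gamma_i}$. If
moreover $i<j$, then $(i,j)$ is a {\bf critical pair}, or simply a pair. We
call $T_{ij}$ its {\bf lcm} and $\deg_W(T_{ij})$ its {\bf degree}. Its
critical syzygy and its S-vector are
\[
\sigma_{ij}=\frac{T_{ij}}{c_iT_i}\,\eps_i-\frac{T_{ij}}{c_jT_j}\,\eps_j ,
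\qquad
S_{ij}=\frac{T_{ij}}{c_iT_i}\,g_i-\frac{T_{ij}}{c_jT_j}\,g_j ,
\]
where $\eps_1,\dots,\eps_s$ is the canonical basis of
$\bigoplus_iP(-\deg_W g_i)$. The syzygy module
$Z=\Syz_P(c_1T_1,\dots,c_sT_s)$ is the kernel of the map
$\eps_i\mapsto c_iT_i$. A homogeneous system of generators of $Z$ is
{\bf minimal} if none of its elements can be omitted.

For a term $t\in P$, call $tT_i$ the {\bf fine degree} of $t\eps_i$. The
above map respects this grading, so $Z=\bigoplus_TZ_T$, where $T$ runs over
the terms of~$F$. The part of fine degree $T$ of the free module has the
$K$-basis
\[
u_i=\frac{T}{c_iT_i}\,\eps_i \qquad (T_i\mid T),
\]
and each $u_i$ is mapped to~$T$. Hence $Z_T$ is spanned by the differences
\begin{equation}\label{diff}
u_i-u_j=\frac{T}{T_{ij}}\,\sigma_{ij}\qquad (i<j,\ T_{ij}\mid T).
\end{equation}

We recall the classical form of Buchberger's criterion which we need
\citep[see][Section~2.3]{KR2000}.

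\begin{prop}\label{crit}
Let $\Theta$ be a set of pairs whose critical syzygies generate~$Z$. Suppose
that, for each $(i,j)\in\Theta$, we can write $S_{ij}=\sum_kh_kg_k$ so that
all non-zero summands have leading term smaller than~$T_{ij}$. Then
$g_1,\dots,g_s$ form a $\sigma$-Gr\"obner basis of the module they generate.
\end{prop}

\begin{proof}
Write a non-zero element of this module as $v=\sum_k f_kg_k$ with
$T=\max_k\LT_\sigma(f_kg_k)$ as small as possible. Suppose that
$T\ne\LT_\sigma(v)$. Then the part of fine degree $T$ of $\sum_kf_k\eps_k$
lies in~$Z_T$, so it is a $K$-linear combination of elements
$(T/T_{ij})\sigma_{ij}$ with $(i,j)\in\Theta$. Its contribution to $v$ is the
same combination of the vectors $(T/T_{ij})S_{ij}$. Substituting the given
expressions for the $S_{ij}$ lowers~$T$, a contradiction. Thus
$\LT_\sigma(v)=T$, which is a multiple of some~$T_k$.
\end{proof}

\section{Minimal Generators of the Syzygy Module}\label{sec:gens}

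We keep the terms $T_1,\dots,T_s$ fixed in this section and the next.

\begin{definition}
For a term $T$ of $F$, the graph $\Gamma_T$ has as vertices the indices $i$
with $T_i\mid T$. Two distinct vertices $i,j$ are adjacent if $T_{ij}\ne T$.

A pair $(i,j)$ is {\bf essential} if, in $\Gamma_{T_{ij}}$, the vertex $i$ is
the least of all vertices and $j$ is the least vertex of its connected
component.
\end{definition}

\begin{prop}\label{essential}
The critical syzygies of the essential pairs form a minimal system of
generators of~$Z$.
\end{prop}

\begin{proof}
Let $Z'$ be the module they generate. We show $Z_T\subseteq Z'$ by induction
on $T$ with respect to divisibility. We may assume that $\Gamma_T$ has a
least vertex~$p$. If $i,j$ are adjacent, then $T_{ij}$ properly divides~$T$,
so $u_i-u_j\in Z'$ by \eqref{diff} and induction. If $j\neq p$ is the least
vertex of its component, then $j$ is not adjacent to~$p$. Hence $T_{pj}=T$,
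the pair $(p,j)$ is essential, and $u_p-u_j\in Z'$. Adding such differences
gives $u_p-u_i\in Z'$ for every vertex~$i$, and so $Z_T\subseteq Z'$.

Now let $(p,j)$ be essential and $T=T_{pj}$. Define a linear form $\lambda$
by $\lambda(u_i)=1$ for $i$ in the component of $j$ in $\Gamma_T$, and
$\lambda(u_i)=0$ for the other vertices. Then $\lambda(\sigma_{pj})=-1$. Any
other essential pair $(k,\ell)$ with $T_{k\ell}\mid T$ is either an edge
of~$\Gamma_T$, or consists of $p$ and the least vertex of a component not
containing~$j$. In both cases $\lambda(u_k-u_\ell)=0$. By \eqref{diff},
$\sigma_{pj}$ is therefore not generated by the remaining elements.
\end{proof}

\section{Minimalizing the Critical Pairs}\label{sec:min}

We now have to find the essential pairs without constructing the graphs. The
following words abbreviate the tests made in \citet{CKR}.

\begin{definition}\label{words}
Let $(i,j)$ be a pair.
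\begin{itemize}
\item[a)] A pair $(h,j)$ is a {\bf reductor} of $(i,j)$ if
$T_{hj}\mid T_{ij}$, and a {\bf twin} of $(i,j)$ if $T_{hj}=T_{ij}$. We allow
$h=i$.
\item[b)] The pair $(i,j)$ {\bf survives} if each of its reductors $(h,j)$ is
a twin with $h\ge i$.
\item[c)] The pair $(i,j)$ is {\bf linked} if there is an index $k>j$ such
that $(i,k)$ and $(j,k)$ survive and $T_k\mid T_{ij}$.
\end{itemize}
\end{definition}

\begin{remark}\label{dict}
In \citet{CKR} these tests are written using $t_{ij}=T_{ij}/T_i$. A reductor
is described there by $t_{jh}\mid t_{ji}$ and a twin by $t_{jh}=t_{ji}$. The
two Gebauer--M\"oller rules, their steps U2) and U3), discard $(i,j)$ if it
has a reductor $(h,j)$ with $h<i$, or a reductor with $h>i$ which is not a
twin. So they keep exactly the surviving pairs.

An indeterminate divides $t_{ik}$ if and only if its exponent in $t_k$
exceeds its exponent in~$t_i$. Hence $\gcd(t_{ik},t_{jk})=1$ means
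$T_k\mid T_{ij}$, and the pairs recorded in their step U4) are the linked
ones. Likewise, for a reductor $(h,j)$ of $(i,j)$, their test
$\gcd(t_{ij},t_{hj})=1$ means $T_j\mid T_{ih}$, that is, $T_{ih}=T_{ij}$.
\end{remark}

\begin{lem}\label{surv}
Let $(i,j)$ be a pair and $T=T_{ij}$.
\begin{itemize}
\item[a)] The pair survives if and only if $i$ is the least vertex of
$\Gamma_T$ and $j$ has no smaller neighbour in~$\Gamma_T$. In particular,
essential pairs survive, and distinct surviving pairs are not twins.
\item[b)] The pair has a surviving reductor.
\item[c)] If the pair is linked, then $i$ and $j$ are connected
in~$\Gamma_T$.
\end{itemize}
\end{lem}

\begin{proof}
The reductors $(h,j)$ correspond to the vertices $h<j$ of~$\Gamma_T$, and the
twins to those not adjacent to~$j$. This gives~a). For~b), choose a reductor
whose lcm is minimal under divisibility, and take its twin with the least
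first index.

For c), let $k$ be as in Definition~\ref{words}.c. It is a vertex
of~$\Gamma_T$. Since $(j,k)$ survives and $j$ is not the least vertex,
a)~gives $T_{jk}\ne T$. Thus $k$ has the smaller neighbour~$j$. Since $(i,k)$
survives, a)~now gives $T_{ik}\ne T$. So $i,k,j$ is a path.
\end{proof}

The two procedures below work in one degree $d$ and act on three sets of
pairs $A$, $B_d$, $B_d^*$. The first is that of \citet{CKR}, restated by
means of Remark~\ref{dict}.

\medskip
\noindent\MinPairs$(A,B_d,B^*_d)$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[M1)] Stop if $B_d^*$ is empty. Otherwise take a pair $(i,j)$ out
of~$B_d^*$.
\item[M2)] If $A$ contains a twin of $(i,j)$, go to M1).
\item[M3)] If $B_d$ contains a twin of $(i,j)$, move it to $A$ and go to M1).
\item[M4)] Pick a reductor $(h,j)\in A$ of $(i,j)$, and let $(k,\ell)$ be the
pair formed by $i$ and~$h$. If $T_{k\ell}\ne T_{ij}$, go to M1).
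\item[M5)] If $A$ contains a twin of $(k,\ell)$, go to M1).
\item[M6)] If $B_d$ contains a twin of $(k,\ell)$, move it to $A$ and go to
M1).
\item[M7)] If $(k,\ell)\in B_d^*$, take it out and go to M4) with $(k,\ell)$
in place of $(i,j)$.
\item[M8)] Go to M1).
\end{itemize}

The corrected procedure differs in two respects. It stores the pair which
caused a deletion, instead of the deleted twin, and it omits the early exits
M2), M5) and~M8).

\medskip
\noindent\NewMinPairs$(A,B_d,B^*_d)$:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[N1)] Stop if $B_d^*$ is empty. Otherwise take a pair $(i,j)$ out
of~$B_d^*$.
\item[N2)] If $B_d$ contains a twin of $(i,j)$, delete the twin, append
$(i,j)$ itself to~$A$, and go to N1).
\item[N3)] Pick a reductor $(h,j)\in A$ of $(i,j)$. If $h=i$ or
$T_{ih}\ne T_{ij}$, go to N1). Otherwise replace $(i,j)$ by the pair formed
by $i$ and~$h$, and go to N2).
\end{itemize}

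\begin{prop}[Minimalization in One Degree]\label{main}
Let $B_d$ be the set of surviving pairs of degree $d$, and $B_d^*$ the set of
linked pairs of degree~$d$. Let $A$ be a set of pairs of degree less than $d$
which contains a twin of every surviving pair of degree less than~$d$.
\begin{itemize}
\item[a)] Both procedures can be carried out and terminate. Neither removes
an essential pair from~$B_d$.
\item[b)] After \NewMinPairs, the set $B_d$ consists exactly of the essential
pairs of degree~$d$.
\end{itemize}
\end{prop}

\begin{proof}
a) Call a pair \emph{current} when it is taken out of $B_d^*$ or produced by
a reduction in M4) or N3) which preserves the lcm. Current pairs have
degree~$d$. A current pair has a surviving reductor by Lemma~\ref{surv}.b. If
M4) or N3) is reached, this reductor is not in~$B_d$, since it would
otherwise be a twin and the preceding test would have found it. So it has
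smaller degree or has been removed from~$B_d$. In either case $A$ contains a
twin of it, and the required reductor exists. The procedures terminate
because each visit to M4) follows a removal from~$B_d^*$, and each
replacement in N3) lowers the second index.

We claim that the indices of every current pair $(i,j)$ are connected in
$\Gamma_T$, where $T=T_{ij}$. For linked pairs this is Lemma~\ref{surv}.c. It
remains to see that $h$ and $j$ are connected whenever a reductor $(h,j)$ is
picked. If $T_{hj}\ne T$, they are adjacent. The case $T_{hj}=T$ is excluded
in \MinPairs\ by M2) and~M5). In \NewMinPairs\ it means that $(h,j)$ was
appended in N2), so it was current earlier, and the claim follows by
induction.

A pair $(p,j)$ leaves $B_d$ only as a twin of a current pair $(i,j)$. Then
$j$ is connected to the smaller vertex~$i$, so $(p,j)$ is not essential.

\smallskip
b) Suppose that $(p,j)$ remains in~$B_d$, and let $T=T_{pj}$. By
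Lemma~\ref{surv}.a, we only have to show that $j$ is not connected to a
smaller vertex in~$\Gamma_T$. Let $H$ be the graph obtained from $\Gamma_T$
by adding as edges the pairs with lcm $T$ which were appended to~$A$. We note
two properties of~$H$.

\smallskip
(1) \emph{If $(i,k)$ is an added edge, then $i$ is the only smaller neighbour
of $k$ in~$H$. The vertex $j$ has no smaller neighbour in~$H$.} Indeed,
$(i,k)$ was appended when its unique surviving twin was deleted. This happens
only once, and by Lemma~\ref{surv}.a the vertex $k$ has no smaller neighbour
in~$\Gamma_T$. Neither has $j$, and $k\ne j$ because $(p,j)$ was not deleted.

\smallskip
(2) \emph{The indices of a linked pair $(q,q')$ with lcm $T$ are joined in
$H$ by a path all of whose vertices are at most~$q'$.} Indeed, follow this
pair through the procedure. Each visit to N3) exchanges the larger index for
a smaller neighbour of it in~$H$. This ends only when the two indices are
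equal, or adjacent in~$\Gamma_T$, or made adjacent in $H$ by~N2).

\smallskip
Now assume that some simple path in $H$ leads from $j$ to a smaller vertex.
Choose one whose largest vertex $k$ is as small as possible. By (1) the first
step goes up, so $k>j$. Thus $k$ lies between two distinct smaller vertices
$i,i'$ of the path. Again by~(1), both $(i,k)$ and $(i',k)$ are edges
of~$\Gamma_T$. Let $(q,k)$ and $(q',k)$ be surviving reductors of these two
pairs.

Both $T_i$ and $T_q$ divide $T_{ik}$, a proper divisor of~$T$. Hence $i$ and
$q$ are equal or adjacent in~$\Gamma_T$, and the same holds for $i'$
and~$q'$. If $q$ and $q'$ are neither equal nor adjacent in~$\Gamma_T$, then
$T_{qq'}=T$ is a multiple of~$T_k$, so they form a linked pair and (2)
applies. In all cases we can walk in $H$ from $i$ via $q$ and $q'$ to $i'$
using only vertices smaller than~$k$. This bypasses $k$ and contradicts the
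choice of the path.
\end{proof}

\section{The Optimized Buchberger Algorithm}\label{sec:alg}

Let $M\subseteq F$ be generated by a non-empty tuple $\mathcal V$ of non-zero
homogeneous vectors. The instructions below are those of
\citet[Section~5]{CKR}, with their loops grouped together. We write
$\NR_{\sigma,\mathcal G}$ for the remainder in the division algorithm.

\begin{thm}[Optimized Buchberger Algorithm]\label{opt}
Consider the following instructions.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[1)] Start with $\mathcal W=\mathcal V$ and with $A$, $B$, $B^*$,
$\mathcal G$ empty.
\item[2)] Let $d$ be the least degree occurring in $B$ or~$\mathcal W$. Move
the elements of degree $d$ of $B$, $B^*$, $\mathcal W$ into $B_d$, $B_d^*$,
$\mathcal W_d$.
\item[3)] Apply \MinPairs\ (printed version) or \NewMinPairs\ (corrected
version) to $(A,B_d,B_d^*)$.
\item[4)] While $B_d\ne\emptyset$, move a pair $(i,j)$ from $B_d$ to $A$ and
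{\bf treat} it: if $\NR_{\sigma,\mathcal G}(S_{ij})\ne0$, append this vector
to $\mathcal G$ and call \Update.
\item[5)] While $\mathcal W_d\ne\emptyset$, take a vector $v$ out of
$\mathcal W_d$. If $\NR_{\sigma,\mathcal G}(v)\neq0$, append this vector to
$\mathcal G$ and call \Update.
\item[6)] Return $\mathcal G$ if $B$ and $\mathcal W$ are empty. Otherwise go
to~2).
\end{itemize}
Here \Update, called for the new element $g_k$, adds all surviving pairs
$(i,k)$ to~$B$. For any two of them, $(i,k)$ and $(j,k)$ with $i<j$ and
$T_k\mid T_{ij}$, it adds $(i,j)$ to~$B^*$.
\begin{itemize}
\item[a)] Both versions terminate and return a homogeneous $\sigma$-Gr\"obner
basis $\mathcal G=(g_1,\dots,g_s)$ of~$M$. The critical syzygies of the
treated pairs generate $Z=\Syz_P(c_1T_1,\dots,c_sT_s)$.
\item[b)] The corrected version treats exactly the essential pairs
of~$\mathcal G$. Their critical syzygies form a minimal system of generators
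of~$Z$.
\end{itemize}
\end{thm}

\begin{proof}
Call one pass through steps 2)--6) a round. A vector $g_k$ appended in the
round of degree $d$ is homogeneous of degree~$d$, and $T_k$ is not divisible
by any earlier~$T_i$. Hence every $T_{ik}$ is a proper multiple of~$T_k$. The
lcm of each pair added by \Update\ to $B$ or $B^*$ is a multiple of such a
term, so the pair has degree greater than~$d$. Thus the degrees of the rounds
increase strictly.

Whether $(i,k)$ survives depends only on $T_1,\dots,T_k$. So at step~3) the
sets $B_d$ and $B_d^*$ consist of all surviving and all linked pairs of
degree $d$ of the present tuple~$\mathcal G$. Every surviving pair of smaller
degree was treated or discarded in an earlier round, and in both cases a twin
of it entered~$A$. Nothing else has entered~$A$. Therefore
Proposition~\ref{main} applies in every round. By Dickson's Lemma only
finitely many vectors are appended to~$\mathcal G$. Since each round removes
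an element of $B$ or~$\mathcal W$, the algorithm terminates.

Let $(i,j)\in B_d$ at step~3). No vector $g_k$ appended later contributes a
vertex to $\Gamma_{T_{ij}}$. Indeed, it has degree at least~$d$, so
$T_k\mid T_{ij}$ would force $T_k=T_{ij}$, a multiple of~$T_i$. Hence $(i,j)$
is essential at that moment if and only if it is essential for the final
tuple. Moreover, every essential pair of the final tuple survives, so it lies
in $B_d$ in some round. By Proposition~\ref{main}, both versions treat all
essential pairs and the corrected version treats no others. Now
Proposition~\ref{essential} gives b) and the second claim of~a).

Finally, $\mathcal G$ generates $M$ by step~5). For each treated pair, the
division in step~4), together with the appended remainder, expresses $S_{ij}$
as required in Proposition~\ref{crit}. So $\mathcal G$ is a Gr\"obner basis
of~$M$.
\end{proof}

\section{Examples and Conclusions}\label{sec:ex}

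It remains to show that part b) of the theorem fails for the printed version.
Both examples are monomial ideals in the standard grading, over any field.
All S-vectors vanish, so the term ordering plays no role.

\begin{example}\label{ex1}
In $K[x,y,z]$, let $\mathcal V$ consist of
\[
T_1=y^5z^4,\quad T_2=x^6z^4,\quad T_3=x^6y^5,\quad
T_4=x^4y^5z^3,\quad T_5=x^6y^4z^3 .
\]
None of these terms divides another, and their degrees are $9,10,11,12,13$.
So every run appends them to $\mathcal G$ in this order. With $T=x^6y^5z^4$,
the ten lcms are
\begin{gather*}
T_{14}=T/x^2,\qquad T_{25}=T/y,\qquad T_{34}=T_{35}=T_{45}=T/z,\\
T_{12}=T_{13}=T_{23}=T_{24}=T_{15}=T .
\end{gather*}
The surviving pairs are $(1,4)$ in degree~13, then $(3,4)$, $(2,5)$, $(3,5)$
in degree~14, and $(1,2)$, $(1,3)$ in degree~15. The linked pairs are
$(1,3)$, via $k=4$, and $(2,3)$, via $k=5$. Hence the first four surviving
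pairs are treated, and in degree~15 we have
\[
B_{15}=\{(1,2),(1,3)\},\qquad B^*_{15}=\{(1,3),(2,3)\}.
\]
The two elements of $B_{15}^*$ are twins. Whichever \MinPairs\ takes first,
step M3) moves $(1,3)$ to~$A$, and step M2) then drops the other one. So
$(1,2)$ is treated in every run. However,
\begin{align*}
\sigma_{12}&=x^6\eps_1-y^5\eps_2\\
&=x^2(x^4\eps_1-z\eps_4)-z(z^3\eps_3-x^2\eps_4)
 +z(z^3\eps_3-y\eps_5)-y(y^4\eps_2-z\eps_5)\\
&=x^2\sigma_{14}-z\,\sigma_{34}+z\,\sigma_{35}-y\,\sigma_{25}.
\end{align*}
Thus the five treated pairs are not a minimal set. In \NewMinPairs, the first
element of $B^*_{15}$ deletes $(1,3)$. The second is reduced by the first to
$(1,2)$, which is then deleted as well.
\end{example}

The early exit M8) causes a second, independent failure.

\begin{example}\label{ex2}
In $K[w,x,y,z]$, let the terms
\[
T_1=xyz^2,\quad T_2=w^2xy,\quad T_3=w^2xz,\quad T_4=w^2z^2,\quad T_5=wyz^2
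\]
be chosen in this order. For $T=w^2xyz^2$, the graph $\Gamma_T$ is the path
$1,5,4,3,2$. The surviving pairs are its four edges, of degree~5, and the
pair $(1,2)$ with lcm~$T$, which is not essential. The only linked pair is
$(1,4)$. Step M4) reduces it by $(3,4)$ to $(1,3)$. This pair has no twin in
$A$ or $B_6$ and is not in~$B_6^*$, so M8) drops it and $(1,2)$ is treated.
\NewMinPairs\ instead reduces $(1,3)$ by $(2,3)$ to $(1,2)$ and deletes that
pair.
\end{example}

\begin{center}{\bf Conclusions}\end{center}

We close with three observations.
\begin{itemize}
\item[a)] The examples contradict two claims in the proof of the proposition
``Minimalization of the Critical Syzygies'' in \citet[Section~4]{CKR}. The
first says that the syzygy of a pair with a twin in $A$ reduces to zero. In
Example~\ref{ex1}, $\sigma_{23}$ reduces to $-\sigma_{12}$ and no further.
The second says that a result of M4) which has the same lcm and can be head
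reduced again was itself recorded in~$B^*$. In Example~\ref{ex2} this fails
for $(1,3)$.

\item[b)] Gr\"obner bases computed with the printed algorithm are correct, by
Theorem~\ref{opt}.a. The number of pairs it treats is in general only an
upper bound for the minimal number of generators of~$Z$.

\item[c)] The corrected procedure uses the same data and the same kinds of
tests on terms as the printed one, and no polynomial arithmetic. It may make
more reduction steps, but fewer than $j$ for each pair $(i,j)\in B_d^*$. We
have not measured running times.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Bruns and Herzog(1997)]{BH1997}
Bruns, W., Herzog, J., 1997. Semigroup rings and simplicial complexes.
J. Pure Appl. Algebra 122, 185--208.

\bibitem[Buchberger(1979)]{B1979}
Buchberger, B., 1979. A criterion for detecting unnecessary reductions in the
construction of Gr\"obner bases. In: EUROSAM '79, Lecture Notes in Comput.
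Sci. 72, Springer, 3--21.

\bibitem[Caboara et~al.(2003)]{CKR}
Caboara, M., Kreuzer, M., Robbiano, L., 2003. Efficiently computing minimal
sets of critical pairs. arXiv:math/0310130. Journal version: J. Symbolic
Comput. 38 (2004), 1169--1190.

\bibitem[Dijkstra(1976)]{D1976}
Dijkstra, E.W., 1976. A Discipline of Programming. Prentice-Hall.

\bibitem[Eagon(2003)]{E2003}
Eagon, J.A., 2003. Minimal generating sets for the first syzygies of a
monomial ideal. arXiv:math/0309249.

\bibitem[Gasharov et~al.(1999)]{GPW1999}
Gasharov, V., Peeva, I., Welker, V., 1999. The lcm-lattice in monomial
resolutions. Math. Res. Lett. 6, 521--532.

\bibitem[Gebauer and M\"oller(1988)]{GM1988}
Gebauer, R., M\"oller, H.M., 1988. On an installation of Buchberger's
algorithm. J. Symbolic Comput. 6, 275--286.

\bibitem[Kreuzer and Robbiano(2000)]{KR2000}
Kreuzer, M., Robbiano, L., 2000. Computational Commutative Algebra~1.
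Springer.

\bibitem[Roune and Stillman(2012)]{RS2012}
Roune, B.H., Stillman, M., 2012. Practical Gr\"obner basis computation.
In: Proc. ISSAC 2012. Version with appendices: arXiv:1206.6940.

\bibitem[Winkler and Buchberger(1983)]{WB1983}
Winkler, F., Buchberger, B., 1983. A criterion for eliminating unnecessary
reductions in the Knuth--Bendix algorithm. In: Algebra, Combinatorics and
Logic in Computer Science (Gy\H{o}r, 1983), Colloq. Math. Soc. J\'anos Bolyai
42, North-Holland.

\end{thebibliography}

\end{document}
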